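\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{\bf Large $p$-groups of automorphisms and the Newton polygon of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\cX{\mathcal X}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\K{\mathbb K}
\def\F{\mathbb F}
\def\Z{\mathbb Z}
\def\HH{\mathbb H}
\def\gg{\mathfrak g}
\def\ord{\mathrm{ord}}
\def\Tr{\mathrm{Tr}}
\def\gr{\mathrm{gr}}
\def\aut{\mathrm{Aut}}

\begin{document}
\maketitle

\begin{abstract}
Let $\cX$ be a curve of genus $\gg\ge2$ in characteristic $p>0$, and let $\lambda$ be the smallest slope of its Newton polygon. We bound the order of a $p$-group $S$ of automorphisms of $\cX$ in terms of $\gg$ and $\lambda$. For $\lambda\ge1/p$ the bound is
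$$|S|\le p\,\big(2\gg/(p-1)\big)^{1/(1-\lambda)}.$$
This expression is Stichtenoth's quadratic bound at $\lambda=1/2$, and the linear bound coming from Nakajima's theorem at $\lambda=0$. For smaller slopes we obtain an exponent that tends to $1$ as $\lambda\to0$, uniformly in $p$. In particular, $|S|>p\,(2\gg/(p-1))^{3/2}$ forces $\cX$ to be supersingular, and $3/2$ is optimal in every characteristic. The proof rests on a lower bound for the slopes of every Galois \'etale cover of the affine line whose group is a $p$-group, abelian or not.
\end{abstract}

\section{Introduction}
Throughout, $\K$ denotes an algebraically closed field of characteristic $p>0$, and $\cX$ a smooth, projective, irreducible curve over $\K$ with genus $\gg\ge2$ and $p$-rank $\gamma$. We write $S$ for a non-trivial $p$-subgroup of $\aut(\cX)$, and we put
$$h=\frac{2\gg}{p-1}.$$

Two bounds on $|S|$ are classical. Stichtenoth \cite{Sti} showed that $|S|\le ph^2$ when $S$ fixes a point. Nakajima's theorem \cite{Nak} implies that $|S|\le ph$ when $\gamma>0$.

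Much is known near either bound. Giulietti and Korchm\'aros \cite{GK,GK17} constructed curves attaining Nakajima's bound and described the groups which come close to it. Groups with $|S|>ph$ are the \emph{big actions} of Lehr and Matignon \cite{LM}. They were studied further in \cite{MR,CM}, and classified for $|S|\ge4\gg^2/(p^2-1)^2$ by Rocher \cite{Roc}. Recent work on automorphism groups and $p$-ranks includes \cite{GKT,Taf1,Taf2}.

The principle behind these results is that a large group forces $\gamma=0$. The $p$-rank, however, cannot distinguish between the orders lying between $ph$ and $ph^2$. We show that the Newton polygon can.

Let $\lambda$ be the smallest Newton slope of the Jacobian of $\cX$. For a curve over $\F_q$, this is the least valuation of a Frobenius eigenvalue, normalized so that $q$ has valuation $1$. Then $0\le\lambda\le\frac12$. Moreover, $\lambda=0$ means that $\gamma>0$, and $\lambda=\frac12$ means that $\cX$ is supersingular. For $\lambda>0$, put
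$$c(\lambda)=\min\{\,j+k(p-1)\ :\ j,k\in\Z,\ j\ge1,\ k\ge0,\ jp^k\ge1/\lambda\,\}.$$

\begin{theorem}\label{main}
If $\lambda>0$, then $|S|\le p\,h^{c(\lambda)/(c(\lambda)-1)}$. In particular,
\begin{equation}\label{general}
|S|\le p\,h^{1+1/\log_2(1/\lambda)}.
\end{equation}
If $\lambda\ge1/p$, or if $S$ has exponent $p$, then
\begin{equation}\label{sharp}
|S|\le p\,h^{1/(1-\lambda)}.
\end{equation}
\end{theorem}

At $\lambda=0$ and $\lambda=\frac12$, inequality \eqref{sharp} gives the two bounds recalled above, with the same constants.

\begin{corollary}\label{cor}
Let $\varepsilon>0$.
\begin{itemize}
\item[\rm(1)] If $|S|>ph^{3/2}$, then $\cX$ is supersingular.
\item[\rm(2)] If $|S|>ph^{1+\varepsilon}$, then every slope of $\cX$ exceeds $2^{-1/\varepsilon}$.
\item[\rm(3)] If $\lambda\le h^{-\varepsilon}$, then $|S|\le2^{1/\varepsilon}\,\frac{2p}{p-1}\,\gg$.
\end{itemize}
\end{corollary}

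The conclusion of (2) is independent of both $p$ and $\gg$, whereas $\gamma=0$ by itself only gives $\lambda\ge1/\gg$. Part (3) extends Nakajima's linear bound to curves of $p$-rank zero having a small slope.

Two hypotheses are used in the proofs:
\begin{itemize}
\item[(I)] $\cX/S$ is rational, $S$ fixes a point $P$, and no non-trivial element of $S$ fixes another point;
\item[(II)] $|S|>ph$.
\end{itemize}
By \cite{LM}, see also \cite[Proposition 2.2]{MR}, (II) implies (I). Hypothesis (I) holds for every connected Galois \'etale cover of the affine line with group $S$.

Let $S=\Gamma_1\ge\Gamma_2\ge\cdots$ be the lower central series of $S$, and let $c$ be its nilpotency class. For a group $N$, let $N^r$ be the subgroup generated by the $r$-th powers. The \emph{Jennings length} of $S$ is
$$\ell=\max\{\,jp^k\ :\ \Gamma_j^{p^k}\ne1\,\}.$$
Under (I), let $\nu$ be the largest ramification break at $P$ in the upper numbering. With $s_p$ denoting the sum of the base $p$ digits, put
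$$\omega=\max\{\,s_p(a)\ :\ a\in\Z,\ 1\le a\le\nu\,\}.$$
Theorem \ref{main} is deduced from the next two results.

\begin{theorem}\label{slope}
If {\rm(I)} holds, then $\lambda\ge1/(\omega\ell)$.
\end{theorem}

\begin{theorem}\label{big}
If {\rm(II)} holds, then
\begin{itemize}
\item[\rm(i)] $\lambda\ge1/\ell$;
\item[\rm(ii)] $\Gamma_j^p\le\Gamma_{j+p-1}$ for every $j\ge1$;
\item[\rm(iii)] $c\ge2$ and $|S|\le p\,h^{c/(c-1)}$.
\end{itemize}
\end{theorem}

For $|S|=p$, Theorem \ref{slope} is the bound of Moreno and Moreno \cite{MM}; see \cite{SZ,Bla,MZ} for refinements, and \cite{LW} for cyclic groups. We follow \cite{MM} in applying the Ax--Katz theorem over the prime field. The difficulty for non-abelian $S$ is that a small conductor does not give equations of small degree. Proposition \ref{digits} shows that it does give equations with small digit sums. The normal form used for these equations is modelled on Abrashkin's nilpotent Artin--Schreier theory \cite{Abr}, which treats groups of class less than $p$; see also \cite{GS,Imai}. Working in the group algebra allows arbitrary class.

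The examples in Section \ref{examples} show that the exponent in \eqref{sharp} is the best possible for $\lambda=\frac12$ and $\lambda=\frac13$ in every characteristic, and for $\lambda=1/w$ whenever $w\ge2$ divides $p-1$. We do not know whether \eqref{sharp} holds for all $S$ when $0<\lambda<1/p$.

\section{Preliminaries to the proofs}\label{prelim}
Assume (I). Then $\K(\cX)^S=\K(t)$ for a function $t$ whose only pole is $P$. The ring $A$ of functions regular outside $P$ is an \'etale Galois extension of $\K[t]$. For $f\in\K(\cX)$ put
$$\deg f=-\ord_P(f)/|S|,$$
so that $\deg t=1$. Let $S_P^{(i)}$ be the ramification groups in the lower numbering, and let $b$ be the largest index with $S_P^{(b)}\ne1$. Here $S_P^{(0)}=S_P^{(1)}=S$. The definition of the upper numbering \cite[Chapter IV]{Ser} and the Hurwitz genus formula give
\begin{equation}\label{ram}
\nu=\frac1{|S|}\sum_{i=1}^b|S_P^{(i)}|\ge1,\qquad 2\gg=\sum_{i=2}^b\big(|S_P^{(i)}|-1\big).
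\end{equation}

The Ax--Katz theorem is needed in the following form.

\begin{proposition}[\cite{Katz71}]\label{axkatz}
The number of common zeros in $\F_p^N$ of $m$ polynomials of degree at most $d$, where $d\ge1$, has $p$-adic valuation at least $N/d-m$.
\end{proposition}

Let $I$ be the augmentation ideal of $\Lambda=\F_p[S]$. It is nilpotent.

\begin{proposition}[Jennings, Lazard; see {\cite[Chapters 11 and 12]{DDMS}}]\label{jennings}
The subgroup $D_n=\{x\in S: x-1\in I^n\}$ equals $\prod_{jp^k\ge n}\Gamma_j^{p^k}$. In particular, $S$ embeds in the unit group of $\Lambda/I^{\ell+1}$.
\end{proposition}

The next two lemmas on finite $p$-groups are well known. Their short proofs are included.

\begin{lemma}\label{power}
For $j\ge1$, we have $\Gamma_{j+1}^p\le[S^p,\Gamma_j]\,\Gamma_{j+p}$.
\end{lemma}
\begin{proof}
Call the right hand side $N$. By descending induction on $j$, we may assume $\Gamma_{j+2}^p\le N$. Let $x\in S$, $z\in\Gamma_{j+1}$ and $T=\langle x,z\rangle$. The Hall--Petresco formula gives $(xz)^p\equiv x^pz^p$ modulo $\Gamma_2(T)^p\,\Gamma_p(T)\le\Gamma_{j+2}^p\Gamma_{j+p}\le N$. For $z=[x,y]$ with $y\in\Gamma_j$, this yields $z^p\equiv[x^p,y]\equiv1$. For $x\in\Gamma_{j+1}$, it shows that the $p$-th power map $\Gamma_{j+1}\to S/N$ is a homomorphism. This homomorphism is therefore trivial.
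\end{proof}

\begin{lemma}\label{series}
If $C\le S$ and $\Gamma_2(C)=\Gamma_2$, then $\Gamma_j(C)=\Gamma_j$ for all $j\ge2$.
\end{lemma}
\begin{proof}
The subgroup $C$ is normal in $S$. If the claim holds for $j$, the three subgroups lemma gives
\begin{align*}
\Gamma_{j+1}=[[\Gamma_{j-1}(C),C],S]&\le[[C,S],\Gamma_{j-1}(C)]\,[[S,\Gamma_{j-1}(C)],C]\\
&\le[\Gamma_2(C),\Gamma_{j-1}(C)]\,[\Gamma_j(C),C]=\Gamma_{j+1}(C).\qedhere
\end{align*}
\end{proof}

\section{Equations with small digit sums}\label{equations}
Hypothesis (I) is assumed in this section.

\subsection{Some computations}
Since $\K(\cX)/\K(t)$ is separable, there is a unique $\K$-algebra homomorphism
$$\tau:\K(\cX)\to\K(\cX)[[u]],\qquad \tau(f)=\sum_{r\ge0}(\partial^{(r)}f)\,u^r,$$
with $\partial^{(0)}f=f$ and $\tau(t)=t+u$. The $\partial^{(r)}$ are the Hasse derivatives with respect to $t$. The first lemma is a form of the description of the upper numbering by discs; compare \cite{AS}.

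\begin{lemma}\label{growth}
For $f\in\K(\cX)$ and $r\ge0$, we have $\deg\partial^{(r)}f\le\deg f+r(\nu-1)$.
\end{lemma}
\begin{proof}
Let $n=|S|$, let $\pi$ be a local parameter at $P$, and let $\cO=\K[[\pi]]$. Write $z=1/t=\Theta(\pi)$, where $\Theta\in\K[[T]]$ has order $n$. By Weierstrass preparation, $\Theta(T)-z$ is the product of $\prod_{\sigma\in S}(T-\sigma(\pi))$ and a unit of $\cO[[T]]$. For $\sigma\ne1$, the orders of the elements $\pi-\sigma(\pi)$ are at most $b+1$, and their sum is $\sum_{i=0}^b(|S_P^{(i)}|-1)$. By \eqref{ram}, it follows that
$$\Theta(\pi+\pi^{b+1}E)-z=\pi^{n(\nu+1)}\,E\,U(E),\qquad U\in\cO[[E]]^\times.$$
Put $v=u/\pi^{n(\nu-1)}$. Then
$$\frac1{t+u}-z=\frac{-uz^2}{1+uz}\in\pi^{n(\nu+1)}\,v\,\cO[[v]].$$
As $EU(E)$ is invertible under composition, some $E\in v\,\cO[[v]]$ satisfies $\Theta(\pi+\pi^{b+1}E)=1/(t+u)$.

The substitution $\pi\mapsto\pi(1+\pi^bE)$ defines a homomorphism $\K((\pi))\to\K((\pi))[[u]]$. It is the identity modulo $u$ and sends $t$ to $t+u$, so it restricts to $\tau$. It maps every $f$ into $f\,\cO[[v]]$. Hence $\ord_P(\partial^{(r)}f)\ge\ord_P(f)-rn(\nu-1)$.
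\end{proof}

Let $\HH$ be the field of generalized power series $\sum c_\alpha t^\alpha$, with $c_\alpha\in\K$ and $\alpha\in\mathbb Q$, whose support contains no infinite strictly increasing sequence. This field is algebraically closed; see \cite{Ked}. Fix a $\K(t)$-embedding of $\K(\cX)$ in $\HH$. Since $P$ is the only pole of $t$, the largest exponent occurring in $f\in\K(\cX)^\times$ is $\deg f$.

The digit sum extends to the non-negative elements of $\Z[1/p]$ by the rule $s_p(p\alpha)=s_p(\alpha)$. It satisfies $s_p(\alpha+\beta)\le s_p(\alpha)+s_p(\beta)$, with equality if and only if the addition has no carries. Let $H_w$ consist of the series all of whose exponents are non-negative elements of $\Z[1/p]$ of digit sum at most $w$. Then $H_wH_{w'}\subseteq H_{w+w'}$, and $H_w$ is stable under $p$-th powers and $p$-th roots. For $w\ge1$, define the $\K$-vector space
$$W_w=\{\,f\in\K(\cX)\ :\ f\in H_w,\ \text{and }\partial^{(r)}f\in H_{w-1}\text{ for all }r\ge1\,\}.$$

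\begin{lemma}\label{rules}
\begin{itemize}
\item[\rm(i)] If $a\ge0$ is an integer with $s_p(a)\le w$, then $t^a\in W_w$. Also, $W_wW_{w'}\subseteq W_{w+w'}$.
\item[\rm(ii)] Let $y,F\in\K(\cX)$ satisfy $y^p-y=F$. Then, for $r\ge1$,
\begin{equation}\label{dy}
\partial^{(r)}y=-\sum_{m\ge0,\ p^m\mid r}\big(\partial^{(r/p^m)}F\big)^{p^m}.
\end{equation}
If $F\in W_w$, then $y\in W_w$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lucas' theorem, $\partial^{(r)}t^a=\binom ar t^{a-r}$ vanishes unless $r\le a$ and $s_p(a-r)=s_p(a)-s_p(r)$. This and the Leibniz rule give (i).

Formula \eqref{dy} follows by comparing coefficients in $\tau(y)^p-\tau(y)=\tau(F)$. Suppose $F\in W_w$. Then \eqref{dy} gives $\partial^{(r)}y\in H_{w-1}$. Let $F_0$ be the constant term of $F$. The sum $\sum_{m\ge1}(F-F_0)^{1/p^m}$ defines an element of $H_w$, since only finitely many summands have an exponent above any given positive number. After adding a suitable constant, it is a root of $T^p-T-F$. So $y$ differs from it by a constant, and $y\in H_w$.
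\end{proof}

\subsection{The equations}
Tensor products are taken over $\F_p$. Let $\phi$ be the ring endomorphism $f\otimes x\mapsto f^p\otimes x$ of $\HH\otimes\Lambda$. The group $S$ and the operators $\partial^{(r)}$ act on $\K(\cX)\otimes\Lambda$ through the first factor.

Choose a basis $\xi_1,\xi_2,\ldots$ of $I$ and integers $1\le w_1\le w_2\le\cdots$ such that, for every $j\ge1$, the $\xi_i$ with $w_i\ge j$ span $I^j$. A polynomial is called \emph{reduced} if all its exponents are prime to $p$.

\begin{lemma}\label{normal}
There are $Y=1+\sum y_i\xi_i$ and $G=1+\sum g_i\xi_i$, with $y_i\in A$ and with reduced $g_i\in\K[t]$, such that
$$\phi(Y)=GY,\qquad \sigma(Y)=Y\sigma\quad(\sigma\in S).$$
\end{lemma}
\begin{proof}
Since $A/\K[t]$ is \'etale, some $a\in A$ has trace $1$. The element $Y=\sum_\sigma\sigma(a)\otimes\sigma^{-1}$ lies in $1+A\otimes I$ and satisfies $\sigma(Y)=Y\sigma$. Then $G=\phi(Y)Y^{-1}$ is $S$-invariant, so it lies in $1+\K[t]\otimes I$.

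Replacing $Y$ by $(1+Z)Y$, with $Z\in\K[t]\otimes I^j$, adds $\phi(Z)-Z$ to $G$ modulo $I^{j+1}$. Every polynomial is the sum of a reduced one and one of the form $f^p-f$. Hence such replacements, made for $j=1,2,\ldots$ in turn, make all the $g_i$ reduced.
\end{proof}

In coordinates, the equation $\phi(Y)=GY$ reads
\begin{equation}\label{system}
y_i^p-y_i=F_i,\qquad F_i=g_i+\sum_{w_j+w_k\le w_i}c_{ijk}\,g_jy_k,
\end{equation}
with $c_{ijk}\in\F_p$. Only indices $j,k<i$ occur in $F_i$.

\begin{proposition}\label{digits}
For every $i$, both $g_i$ and $y_i$ lie in $W_{\omega w_i}$. In particular, every exponent of $g_i$ has digit sum at most $\omega w_i$.
\end{proposition}
\begin{proof}
We argue by induction on $i$, and put $w=\omega w_i$. Let $f$ be the sum of those terms of $g_i$ whose exponent has digit sum greater than $w$. By induction and Lemma \ref{rules}(i), $F_i-f\in W_w$. In view of Lemma \ref{rules}, it suffices to prove that $f=0$.

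Suppose that $f\ne0$, and let $a=\deg f$. Then $p\nmid a$. Also $s_p(a)>w\ge\omega$, so $a>\nu$ by the definition of $\omega$. By \eqref{dy}, for every $n\ge0$,
$$\partial^{(p^n)}y_i\equiv-\sum_{m=0}^n\big(\partial^{(p^{n-m})}f\big)^{p^m}\pmod{H_{w-1}}.$$
The summand with $m=n$ is a polynomial of degree exactly $p^n(a-1)$. The other summands have degree at most $p^ma-p^n$, which is smaller. Now $s_p(p^n(a-1))=s_p(a)-1\ge w$, so the exponent $p^n(a-1)$ occurs in no element of $H_{w-1}$. It therefore occurs in $\partial^{(p^n)}y_i$. Lemma \ref{growth} gives
$$p^n(a-1)\le\deg y_i+p^n(\nu-1).$$
Letting $n\to\infty$, we obtain $a\le\nu$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{slope}}\label{count}
The curve, the action of $S$, the point $P$, the function $t$ and a local parameter at $P$ are defined over a finitely generated $\F_p$-subalgebra of $\K$. After localizing this algebra, we have a smooth projective family whose geometric fibres satisfy (I) and have the same ramification groups as $\cX$. By \cite[Theorem 2.3.1]{Katz79}, the Newton polygon is constant on a dense open subset of the base. Passing to a closed point there, we may assume that $\K=\overline\F_p$.

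Take $Y$ and $G$ as in Lemma \ref{normal}. Choose $q=p^e$ such that $\cX$, $P$, $t$ and all $y_i$ and $g_i$ are defined over $\F_q$. Put $J=I/I^{\ell+1}$ and $m=\dim J$. Let $\mathcal Y$ be the set of solutions $(t,y_1,\ldots,y_m)$ of the first $m$ equations \eqref{system}. Equivalently,
$$\mathcal Y=\{\,(t_0,Z)\in\K\times(1+\K\otimes J)\ :\ \phi(Z)=G(t_0)Z\,\}.$$

We first compare $\mathcal Y$ with $\cX$. By Proposition \ref{jennings}, $S$ is a subgroup of $1+J$. Let $\beta_1,\ldots,\beta_\mu$ represent the cosets $S\beta$ in $1+J$. For fixed $t_0$, the solutions $Z$ form a single coset $Z_0(1+J)$. Since $\sigma(Y)=Y\sigma$, the values of $Y$ at the $|S|$ points over $t_0$ are distinct and form a coset $Z_1S$ inside it. Hence $(Q,j)\mapsto(t(Q),Y(Q)\beta_j)$ is a bijection from $\mu$ copies of $\cX\setminus\{P\}$ onto $\mathcal Y$. It commutes with the Frobenius map over $\F_q$. If $\alpha_1,\ldots,\alpha_{2\gg}$ are the Frobenius eigenvalues of $\cX$, then
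\begin{equation}\label{points}
|\mathcal Y(\F_{q^r})|=\mu\Big(q^r-\sum_j\alpha_j^r\Big).
\end{equation}

Next we describe $\mathcal Y(\F_{q^r})$ by equations over $\F_p$. Identify $\F_{q^r}$ with $\F_p^{er}$, and let $\Tr$ be the trace to $\F_p$. Choose an $\F_p$-linear map $\theta:\F_{q^r}\to\F_{q^r}$ with $\theta(a)^p-\theta(a)=a$ whenever $\Tr(a)=0$. The $i$-th equation in \eqref{system} is equivalent to
$$\Tr(F_i)=0,\qquad y_i=\theta(F_i)+\epsilon_i\quad\text{with }\epsilon_i\in\F_p.$$
The second formula defines $y_i$ and $F_i$ recursively as polynomial maps of $(t,\epsilon_1,\ldots,\epsilon_m)\in\F_p^{er+m}$. The map $t\mapsto t^a$ is a product of $s_p(a)$ linear maps. So $g_i$ has degree at most $\omega w_i$ over $\F_p$, by Proposition \ref{digits}. By \eqref{system} and induction, the same holds for $F_i$ and $y_i$.

Thus $\mathcal Y(\F_{q^r})$ is in bijection with the set of common zeros in $\F_p^{er+m}$ of the $m$ polynomials $\Tr(F_i)$, each of degree at most $\omega\ell$. Proposition \ref{axkatz} and \eqref{points} give
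$$v_p\Big(\sum_j\alpha_j^r\Big)\ge\frac{er}{\omega\ell}-m-v_p(\mu)\qquad\text{for all }r\ge1.$$
Consequently the series
$$\sum_{r\ge1}\Big(\sum_j\alpha_j^r\Big)T^r=\sum_j\frac{\alpha_jT}{1-\alpha_jT}$$
converges for $v_p(T)>-e/(\omega\ell)$. The right hand side has a pole at each $1/\alpha_j$. Hence $v_p(\alpha_j)\ge e/(\omega\ell)$ for all $j$, that is, $\lambda\ge1/(\omega\ell)$.\qed

\section{Proof of Theorems \ref{big} and \ref{main}}
Hypothesis (II), and hence (I), is assumed until the proof of Theorem \ref{big} is complete. The statements on $\Gamma_2$ in the next lemma are due to Matignon and Rocher \cite[Section 2]{MR}.

\begin{lemma}\label{derived}
We have $\nu<2$ and $\Gamma_2=S_P^{(2)}\ne1$, and $S/\Gamma_2$ is elementary abelian. If $C\le S$ and $|C|>ph$, then $\Gamma_2(C)=\Gamma_2$.
\end{lemma}
\begin{proof}
From \eqref{ram}, $2\gg\ge\frac{p-1}p|S|(\nu-1)$, so $\nu-1\le ph/|S|<1$. By the Hasse--Arf theorem, the only upper break of $S/\Gamma_2$ is $1$. Hence $S_P^{(2)}\le\Gamma_2$. Equality holds because $S/S_P^{(2)}$ is elementary abelian, and $S_P^{(2)}\ne1$ because $\gg>0$.

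The subgroup $C$ also satisfies (II), with the same point $P$. Comparing the genus formulas \eqref{ram} for $C$ and $S$ gives $C_P^{(2)}=S_P^{(2)}$.
\end{proof}

Since $\nu<2$, we have $\omega=1$. So Theorem \ref{big}(i) follows from Theorem \ref{slope}. For (ii), we use Lemma \ref{growth} a second time.

\begin{proposition}\label{pth}
$S^p\le\Gamma_p$.
\end{proposition}
\begin{proof}
Let $\gr$ be the graded algebra with components $\gr^j=\K\otimes(I^j/I^{j+1})$. Let $\delta\in\gr^1$ be the class of the coefficient of $t$ in $G$. We first show that $\delta^p=0$.

Let $\cR_i$ consist of the series $Z=\sum Z_\alpha t^\alpha\in\HH\otimes\Lambda$, with non-negative exponents in $\Z[1/p]$, such that $Z_\alpha\in\K\otimes I^{s_p(\alpha)+i}$ for all $\alpha$. Then $\cR_i\cR_j\subseteq\cR_{i+j}$. As $\omega=1$, Proposition \ref{digits} says that
$$G,\,Y\in\cR_0,\qquad\partial^{(r)}G,\,\partial^{(r)}Y\in\cR_1\quad(r\ge1).$$
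For $Z\in\cR_i$ and $n\ge0$, put
$$\Pi_n^i(Z)=\sum_{d=0}^{p-1}\overline{Z_{dp^n}}\;T^d\in\gr[T]/(T^p),$$
where the bar denotes the class in $\gr^{d+i}$. Let $\phi$ act on $\gr[T]/(T^p)$ through $\K$; this action is bijective. The map $\Pi_n^i$ vanishes on $\cR_{i+1}$, and
$$\Pi_{n+1}^i(\phi(Z))=\phi(\Pi_n^i(Z)),\qquad\Pi_n^{i+j}(ZZ')=\Pi_n^i(Z)\,\Pi_n^j(Z')\quad(Z'\in\cR_j).$$
Indeed, a decomposition $dp^n=\alpha+\beta$ contributes to $\Pi_n^{i+j}(ZZ')$ only if it has no carries, and then $\alpha$ and $\beta$ are integer multiples of $p^n$.

Let $n\ge1$. All exponents of $G-1$ and of $\partial^{(p^n)}G$ are prime to $p$. Hence $\Pi_n^0(G)=1$ and $\Pi_n^1(\partial^{(p^n)}G)=0$. From $\phi(Y)=GY$ we get $\phi(\Pi_{n-1}^0(Y))=\Pi_n^0(Y)$. Since $\Pi_n^0(Y)=1$ for large $n$, it follows that $\Pi_0^0(Y)=1$.

Applying $\partial^{(p^n)}$ to the same equation gives
$$\phi(\partial^{(p^{n-1})}Y)\equiv G\,\partial^{(p^n)}Y+(\partial^{(p^n)}G)\,Y\pmod{\cR_2}.$$
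Thus the elements $E_n=\Pi_n^1(\partial^{(p^n)}Y)$ satisfy $\phi(E_{n-1})=E_n$. For large $n$, Lemma \ref{growth} and $\nu<2$ show that every exponent of $\partial^{(p^n)}Y$ is less than $p^n$. So $E_n$ does not involve $T$, and neither does $E_0$.

Applying $\partial^{(1)}$ instead gives $0=G\,\partial^{(1)}Y+(\partial^{(1)}G)\,Y$. Therefore $\Pi_0^1(\partial^{(1)}G)=-\Pi_0^0(G)E_0$. Write $\Pi_0^0(G)=\sum\delta_dT^d$, so that $\delta_0=1$ and $\delta_1=\delta$. Then
$$\sum_{d=0}^{p-2}(d+1)\,\delta_{d+1}T^d=-\sum_{d=0}^{p-1}\delta_dE_0\,T^d.$$
This gives $E_0=-\delta$, then $\delta_d=\delta^d/d!$ for $d<p$, and finally $\delta^p=0$.

Next, the elements $\phi^n(\delta)$ span $\gr^1$. Their span is $\phi$-stable, hence defined over $\F_p$. If it were proper, some non-zero linear form $\chi$ on $I/I^2$ would vanish on it. As $G-1$ is reduced and $G\in\cR_0$, we have $G\equiv1+\delta t$ modulo $I^2$. So $y=\chi(Y-1)$ would satisfy $y^p=y$ and be constant. But $\sigma(y)-y=\chi(\sigma-1)$ is non-zero for some $\sigma\in S$.

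Thus $\gr^1$ is spanned by elements whose $p$-th power is zero. By Jacobson's formula, the $p$-th power of any element of $\gr^1$ is then a linear combination of Lie brackets of $p$ elements of $\gr^1$. So, for $x\in S$, the class of $x^p-1=(x-1)^p$ in $\gr^p$ lies in the $\K$-span of the classes of the elements $[x_1,\ldots,x_p]-1$ with $x_i\in S$. It therefore lies in their $\F_p$-span. The map $x\mapsto x-1$ embeds the group $D_p/D_{p+1}$ in $I^p/I^{p+1}$, whence $x^p\in\Gamma_pD_{p+1}$.

Put $N=S^p$. Proposition \ref{jennings} and Lemma \ref{power} now give
$$N\le\Gamma_p\,\Gamma_2^p\,N^p\le\Gamma_p\,[N,S]\,N^p.$$
A non-trivial normal subgroup $\bar N$ of a finite $p$-group $\bar S$ properly contains $[\bar N,\bar S]\bar N^p$. Hence $N$ has trivial image in $S/\Gamma_p$.
\end{proof}

Theorem \ref{big}(ii) follows from Proposition \ref{pth} and Lemma \ref{power}.

\begin{proof}[Proof of Theorem \ref{big}(iii)]
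Put $R=|S|/(ph)$. By Lemma \ref{derived}, $c\ge2$. By Lemmas \ref{derived} and \ref{series}, a subgroup $C$ with $\Gamma_{j+1}(C)\ne\Gamma_{j+1}$ for some $j\ge1$ has index at least $R$.

For $1\le j<c$, choose a subgroup $N_j$ of index $p$ in $\Gamma_{j+1}$ which contains $\Gamma_{j+2}$. Commutation gives a bilinear map
$$S/\Gamma_2\times\Gamma_j/\Gamma_{j+1}\to\Gamma_{j+1}/N_j\cong\F_p.$$
Let $C$ be the preimage in $S$ of its left kernel. Then $\Gamma_{j+1}(C)\le N_j$, so that $|\Gamma_j/\Gamma_{j+1}|\ge[S:C]\ge R$.

For $j=1$ the map is an alternating form on the vector space $S/\Gamma_2$. Take instead for $C$ the preimage of a maximal isotropic subspace. Then $\Gamma_2(C)\le N_1$, so that $|S/\Gamma_2|\ge[S:C]^2\ge R^2$.

Since $|\Gamma_c|\ge p$, we obtain $|S|\ge pR^c$. This is equivalent to $|S|\le ph^{c/(c-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An automorphism of order $p$ acts non-trivially on a Tate module of the Jacobian, with characteristic polynomial in $\Z[T]$ of degree $2\gg$. Hence $h\ge1$. Also $c(\lambda)\ge2$, since $\lambda\le\frac12$. If (II) fails, there is therefore nothing to prove.

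Assume (II), and write $\ell=jp^k$ with $\Gamma_j^{p^k}\ne1$. By Theorem \ref{big}(i), $jp^k\ge1/\lambda$. By (ii), $\Gamma_j^{p^k}\le\Gamma_{j+k(p-1)}$. So $c\ge j+k(p-1)\ge c(\lambda)$, and (iii) gives the first assertion.

From $jp^k\le2^{j-1+k(p-1)}$ we get $c(\lambda)-1\ge\log_2(1/\lambda)$, which proves \eqref{general}. If $\lambda\ge1/p$, then $c(\lambda)=\lceil1/\lambda\rceil$. If $S$ has exponent $p$, then $c=\ell$. In both cases $c\ge1/\lambda$, and \eqref{sharp} follows from (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\lambda=0$, then $|S|\le ph$ and there is nothing to prove. If $0<\lambda<\frac12$, then $c(\lambda)\ge3$, which gives (1). Parts (2) and (3) follow from \eqref{general}.
\end{proof}

\section{Some explicit examples}\label{examples}
Let $q$ be a power of $p$, and let $w\ge2$. Take either $d=(p^w-1)/(p-1)$, or $d=w$ when $w$ divides $p-1$. In both cases $s_p(d)=w$.

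If $d$ divides $p^e-1$, the Frobenius eigenvalues of $y^p-y=x^d$ over $\F_{p^e}$ are Gauss sums, up to sign. By Stickelberger's theorem \cite[Chapter 11]{BEW}, one of the slopes is
$$\frac{s_p\big((p^e-1)/d\big)}{e(p-1)}.$$
Taking $e=w$ in the first case and $e=1$ in the second, we find the slope $1/w$.

Let $M_0$ be an $\F_p$-space of order $q^r$, consisting of reduced polynomials in $x$ of degree less than $d$ whose exponents have digit sum less than $w$. Put $M=\F_px^d\oplus M_0$. Assume that $M$ is stable under the translations $x\mapsto x+v$ with $v\in\F_q$, modulo polynomials of the form $f^p-f$. Let $\cX_M$ be the curve whose function field is generated over $\K(x)$ by the roots of all equations $y^p-y=F$ with $F\in M$. Curves of this kind appear in \cite{MR}.

The translations lift to $\cX_M$, and all their lifts form a $p$-group $S$ of order $q|M|$. The Jacobian of $\cX_M$ is isogenous to the product of the Jacobians of the curves $y^p-y=F$, one for each line in $M$. Hence
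$$|S|=pq^{r+1},\qquad q^r\le2\gg=\sum_{0\ne F\in M}(\deg F-1)\le pdq^r.$$
By \cite{MM}, or by the count in Section \ref{count} with $m=1$, all these factors have slopes at least $1/w$. Therefore
\begin{equation}\label{family}
\lambda=1/w,\qquad |S|\ge\kappa\,\gg^{(r+1)/r},
\end{equation}
where $\kappa>0$ depends only on $p$, $d$ and $r$. The genus tends to infinity with $q$.

\subsection{Case $\lambda=1/2$}
Stichtenoth's curve $y^p-y=x^{q+1}$, with $q\ge3$, has $h=q$ and a $p$-group of automorphisms of order $pq^2$; see \cite{Sti,LM}. It is supersingular \cite{GV}, and equality holds in \eqref{sharp}.

\subsection{Case $\lambda=1/3$}
Let $p$ be any prime, and let $d=1+p+p^2$. For $v\in\F_q$ put
$$Q_v=(v^{p^2}+v^{1/p})\,x^{1+p}+v^p\,x^{1+p^2}.$$
The map $v\mapsto Q_v$ is additive and injective. So $M_0=\{Q_v+ax: v,a\in\F_q\}$ has order $q^2$. Modulo $\F_qx$ and polynomials $f^p-f$, we have $(x+v)^d\equiv x^d+Q_v$ and $Q_{v'}(x+v)\equiv Q_{v'}(x)$. Thus \eqref{family} holds with $w=3$ and $r=2$. These curves are not supersingular, and $|S|\ge\kappa\gg^{3/2}$. Hence the exponent $3/2$ in Corollary \ref{cor}(1) cannot be lowered in any characteristic.

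\subsection{Case $\lambda=1/w$}
Let $M_0$ consist of all reduced polynomials over $\F_q$ of degree less than $d$ whose exponents have digit sum less than $w$. Then $M$ is stable by Lucas' theorem, and $r$ does not depend on $q$.

If $d=w$ divides $p-1$, then $r=w-1$, and \eqref{family} reads
$$|S|\ge\kappa\,\gg^{1/(1-\lambda)}.$$
So the exponent in \eqref{sharp} is attained.

The choice $d=(p^w-1)/(p-1)$ is available for all $p$ and $w$. It shows that, in each characteristic, $|S|/\gg$ is unbounded among the curves with $\lambda=1/w$. Hence the hypothesis of Corollary \ref{cor}(3) cannot be weakened to $\lambda\le\lambda_0$ for any constant $\lambda_0>0$.

\end{document}
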